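\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hsig}{\hat{\sigma}}
\newcommand{\spec}{\hsig_{\mathrm{Spec}}}
\newcommand{\best}{\hsig_{\mathrm{Best}}}
\newcommand{\err}{\mathrm{Err}}
\newcommand{\DKL}{D_{\mathrm{KL}}}

\title{Spectral recovery of censored block models from one moment inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
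\maketitle

\begin{abstract}
In the censored stochastic block model, $n$ vertices are split into two hidden communities, and the edge status of each pair is observed with probability $t\log(n)/n$. Dhara, Gaudio, Mossel, and Sandon showed that, in the symmetric case, the signs of the top eigenvector of a weighted, signed adjacency matrix recover the communities exactly for all $t$ above the information-theoretic threshold. Their proof rests on a general leave-one-out perturbation theorem, together with separate concentration results for the rows and the norm of the noise matrix.

We give a short, self-contained proof in which one moment inequality replaces all three. The inequality compares the coordinates of powers of the sparse noise matrix with those of a dense matrix of dimension $O(\log n)$, where bounding a coordinate by the Euclidean norm loses very little. The eigenvector can then be read off from a geometric series. The argument also improves the relative entrywise error from $O(1/\log\log n)$ to $O(1/\sqrt{\log n})$.
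\end{abstract}

\section{Introduction}

Exact recovery asks for the full community partition of a random graph, with no vertex misplaced. For the stochastic block model with two communities, this becomes possible at a sharp threshold in the regime of logarithmic degrees \cite{ABH16,MNS16}. In the \emph{censored} stochastic block model (CSBM), most vertex pairs are unobserved, and an observed pair is reported as an edge or a non-edge. Let $p$ and $q$ be the edge probabilities within and across communities. Abbe, Bandeira, Bracher, and Singer \cite{ABBS14} studied the case $p+q=1$, and Hajek, Wu, and Xu \cite{HWX16} showed that semidefinite programming attains the threshold in that case. Dhara, Gaudio, Mossel, and Sandon \cite{DGMS22} found the threshold for all $p\neq q$. Their main theorem says that it is attained by rounding one eigenvector, with no clean-up stage.

The hard part of that theorem is to control every coordinate of the eigenvector. For this, \cite{DGMS22} applies the perturbation theorem of Abbe, Fan, Wang, and Zhong \cite{AFWZ20}, whose proof removes each vertex in turn and compares the resulting eigenvectors by the Davis--Kahan theorem. Checking its hypotheses takes a weighted tail bound for the rows of the noise matrix. It also takes a spectral norm bound, which \cite{DGMS22} obtains from symmetrization, an estimate in \cite{HWX16}, and Talagrand's inequality. Later work on censored and labeled models relies on the same theorem \cite{DGMS23,GL24}, and other entrywise bounds at logarithmic degree also use leave-one-out arguments \cite{Lei19,LWW26}.

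A more direct approach is to expand the eigenvector as a Neumann series in the noise matrix. It was used by Erd\H{o}s, Knowles, Yau, and Yin \cite{EKYY13}, and developed for block models and other low-rank models in \cite{EBW18,CTP19}. The estimates in these papers lose a logarithmic factor for each power of the noise, so they miss the regime in which the threshold lies. For instance, \cite{EBW18} needs degrees of order $\log^{2+\delta}n$. This suggests the following.

\medskip
\noindent{\bf Question:} Can the Neumann series be controlled directly when degrees are of order $\log n$?
\medskip

We show that it can. Let $W$ be the centered data matrix, and let $x$ be a fixed vector with entries in $[-1,1]$. We prove that, with high probability,
\begin{equation}\label{eq:intro}
\|W^kx\|_\infty\le \big(C\sqrt{\log n}\big)^{k+1}\qquad\text{for all }k\ge1.
\end{equation}
The signal eigenvalue has order $\log n$, so \eqref{eq:intro} makes all terms of the series with $k\ge2$ negligible. Two observations give \eqref{eq:intro}:
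\begin{itemize}
\item[$\rhd$] the relevant moments of a coordinate of $W^kx$ are at most those of a coordinate of $Y^k\one$, where $Y$ is a dense random matrix of dimension $r=O(\log n)$, and
\item[$\rhd$] in dimension $r$, the trivial bound $\|Y^k\one\|_\infty\le\sqrt r\,\|Y\|_2^k$ loses a factor $\sqrt r$ only once, whatever the value of $k$.
\end{itemize}
The same estimate, applied to the coordinate vectors, bounds the spectral norm of $W$. We therefore need no outside result on sparse random matrices or eigenvector perturbation.

The idea of comparing with a small dense matrix, and the counting of walks by shape, are due to Bandeira and van Handel \cite[Proposition 2.1]{BvH16}. They applied it to traces in order to bound spectral norms; see \cite{LvHY18} for an extension to bounded entries that need not be symmetrically distributed. Our contribution is to apply this comparison to single coordinates of $W^kx$, and to observe that this suffices for sharp exact recovery. The linear approximation of the eigenvector that we arrive at is the one identified in \cite{AFWZ20}.

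\section{Model and main results}

\subsection{Model description.}

\begin{definition}[Symmetric CSBM]
Fix distinct $p,q\in(0,1)$ and $t>0$, and put $\alpha=t\log(n)/n$. Draw $\sigma_0$ uniformly from $\{\pm1\}^n$. Given $\sigma_0$, the pairs $\{i,j\}$ of distinct vertices receive independent statuses. A pair is \texttt{censored} with probability $1-\alpha$, and is revealed otherwise. A revealed pair is \texttt{present} with probability $p$ if $\sigma_0(i)=\sigma_0(j)$, and with probability $q$ if not. The other revealed pairs are \texttt{absent}. We write $G$ for the collection of statuses.
\end{definition}

\noindent{\bf Objective.} We seek an estimator $\hsig$, computed from $G$, with $\PR(\hsig\in\{\sigma_0,-\sigma_0\})\to1$. Such an estimator achieves \emph{exact recovery}.

\subsection{Optimality of the spectral algorithm.}

The three theorems below contain Theorems 2.1--2.3 of \cite{DGMS22}, respectively. The second is the main result, and the other two take a few additional lines. We do not revisit the results of \cite{DGMS22} on two-step estimators or on the asymmetric model. The threshold is
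\[
t_c=\frac{2}{(\sqrt p-\sqrt q)^2+(\sqrt{1-p}-\sqrt{1-q})^2}
=\frac1{1-\sqrt{pq}-\sqrt{(1-p)(1-q)}}.
\]

\begin{theorem}\label{thm:impossible}
If $t<t_c$, then $\PR(\hsig\in\{\sigma_0,-\sigma_0\})=o(1)$ for every estimator $\hsig$.
\end{theorem}

Following \cite{DGMS22}, let $A$ be the symmetric matrix with zero diagonal and
\[
A_{ij}=\begin{cases}1&\text{if $\{i,j\}$ is present},\\ -y&\text{if $\{i,j\}$ is absent},\\ 0&\text{if $\{i,j\}$ is censored},\end{cases}
\qquad\text{where}\quad y=\frac{\log\frac{1-q}{1-p}}{\log\frac pq}.
\]
Let $u_1$ be a unit eigenvector for the largest eigenvalue of $A$ if $p>q$, and of $-A$ if $p<q$. Set $\spec=\mathrm{sign}(u_1)$, with $\mathrm{sign}(0)=1$. Finally, put $J=\DKL(p\|q)+\DKL(q\|p)$, where $\DKL(p\|q)=p\log\frac pq+(1-p)\log\frac{1-p}{1-q}$.

\begin{theorem}\label{thm:main}
Let $t>t_c$ and $0<\eta<\frac4J\big(\frac1{t_c}-\frac1t\big)$. With probability $1-o(1)$, there is $s\in\{\pm1\}$ such that
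\[
\min_{i\in[n]}\ s\sqrt n\,\sigma_0(i)(u_1)_i\ge\eta .
\]
In particular, $\spec$ achieves exact recovery.
\end{theorem}

In \cite{DGMS22} the margin is written $\eta(p,q)$, with $t$ fixed throughout. Its dependence on $t$ cannot be avoided; see Remark~\ref{rem:eta}.

The last result compares $\spec$ with the genie estimator $\best$. Here $\best(i)$ is a most likely value of $\sigma_0(i)$ given $G$ and all the other labels. Let $\err(\hsig)$ be the expected fraction of vertices that $\hsig$ misclassifies, after the better of the two global signs is applied.

\begin{theorem}\label{thm:error}
For every $t>0$, both $\err(\spec)$ and $\err(\best)$ are of the form $n^{-t/t_c}\e^{O(\sqrt{\log n})}$.
\end{theorem}

\noindent{\bf Organization.} Section~\ref{sec:prelim} fixes notation and estimates the log-likelihood ratio of a single vertex. Theorems~\ref{thm:impossible}, \ref{thm:main} and \ref{thm:error} are proved in Sections~\ref{sec:impossible}, \ref{sec:spectral} and \ref{sec:error}, respectively. The proof of Theorem~\ref{thm:main} consists of Lemma~\ref{lem:score}(i), Section~\ref{sec:spectral}, and a textbook net argument given in Appendix~\ref{app}.

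\section{Notation and preliminaries}\label{sec:prelim}

Throughout, $n$ is large, and implicit constants may depend on $p,q,t$ and on other parameters declared fixed. For a matrix, $\|\cdot\|_2$ is the spectral norm. The all-ones vector is $\one$, and the coordinate vectors are $\mathbf e_1,\dots,\mathbf e_n$. We write $\PR_\sigma$ and $\E_\sigma$ for conditioning on $\sigma_0=\sigma$. Call $\sigma$ \emph{balanced} if $|\langle\sigma,\one\rangle|\le n^{2/3}$. By Hoeffding's inequality,
\begin{equation}\label{eq:balanced}
\PR(\sigma_0\text{ is not balanced})\le2\exp(-n^{1/3}/2).
\end{equation}

To treat $p>q$ and $p<q$ together, we work with $B=\log(p/q)\,A$. In both cases $u_1$ is a top eigenvector of $B$. The entry $B_{ij}$ is $\log\frac pq$ for a present pair and $\log\frac{1-p}{1-q}$ for an absent pair. Its mean is $\alpha\DKL(p\|q)$ within a community and $-\alpha\DKL(q\|p)$ across communities. Thus, for $i\ne j$,
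\begin{equation}\label{eq:mean}
\E_\sigma B_{ij}=\frac an(\sigma_i\sigma_j+\beta),\qquad
a=\frac{tJ}2\log n,\qquad
\beta=\frac{\DKL(p\|q)-\DKL(q\|p)}J\in(-1,1).
\end{equation}

For $T\subseteq[n]\setminus\{i\}$, define the \emph{scores}
\[
Z_{i,T}=\sum_{j\in T}\sigma_i\sigma_jB_{ij},\qquad Z_i=Z_{i,[n]\setminus\{i\}}=\sigma_i(B\sigma)_i .
\]
Flipping $\sigma_i$ multiplies the likelihood of $G$ by $\e^{-Z_i}$. The next lemma consists of the usual Chernoff bound and its converse by change of measure.

\begin{lemma}\label{lem:score}
Fix $c\ge0$. For all large $n$, all balanced $\sigma$, and all $i$ and $T\subseteq[n]\setminus\{i\}$ with $|T|\ge n-n/\log^2n$:
\begin{enumerate}
\item[(i)] $\PR_\sigma(Z_{i,T}\le z)\le2\e^{z/2}n^{-t/t_c}$ for every $z\in\mathbb R$;
\item[(ii)] $\PR_\sigma(Z_{i,T}<-c\sqrt{\log n})\ge\e^{-(c+1)\sqrt{\log n}}\,n^{-t/t_c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
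Write $Z=Z_{i,T}$. For either value of $\sigma_i\sigma_j$,
\[
\E_\sigma\e^{-\sigma_i\sigma_jB_{ij}/2}=1-\alpha+\alpha\sqrt{pq}+\alpha\sqrt{(1-p)(1-q)}=1-\alpha/t_c=:\phi .
\]
Hence $\E_\sigma\e^{-Z/2}=\phi^{|T|}=(1+o(1))n^{-t/t_c}$, and Markov's inequality gives (i).

For (ii), let $\Q$ have density $\e^{-Z/2}\phi^{-|T|}$ with respect to $\PR_\sigma$. Under $\Q$, the variables $(B_{ij})_{j\in T}$ are i.i.d., since each pair is present with probability $\alpha\sqrt{pq}/\phi$ and absent with probability $\alpha\sqrt{(1-p)(1-q)}/\phi$. So $Z$ is a sum of independent bounded terms, with mean $O(\alpha|\sum_{j\in T}\sigma_j|)=o(1)$ and variance $\Theta(\log n)$. By the Berry--Esseen theorem, the event $F=\{-c-1\le Z/\sqrt{\log n}<-c\}$ has $\Q(F)=\Omega(1)$. Since $\PR_\sigma(F)\ge\phi^{|T|}\e^{-(c+1)\sqrt{\log n}/2}\,\Q(F)$, part (ii) follows.
\end{proof}

\section{Impossibility of exact recovery}\label{sec:impossible}

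Below the threshold some vertex has a negative score, so the true labeling does not maximize the likelihood. To find such a vertex, we use the standard device of searching in a small set whose vertices rarely interact \cite{ABH16,MNS16,DGMS22}.

\begin{proof}[Proof of Theorem~\ref{thm:impossible}]
Fix a balanced $\sigma$. Let $S=\{1,\dots,\lfloor n/\log^2n\rfloor\}$ and $T=[n]\setminus S$. The scores $(Z_{i,T})_{i\in S}$ are independent under $\PR_\sigma$. By Lemma~\ref{lem:score}(ii), the probability that none is negative is at most $\exp(-|S|\,\e^{-\sqrt{\log n}}n^{-t/t_c})=o(1)$. Let $i$ be the first vertex of $S$ with $Z_{i,T}<0$. This choice is independent of the statuses inside $S$. With probability at least $1-\alpha|S|=1-o(1)$, all pairs joining $i$ to $S$ are therefore censored, and then $Z_i=Z_{i,T}<0$.

Let $\mathcal M$ be the set of labelings that maximize the likelihood of $G$, or equivalently the posterior probability. By the above and \eqref{eq:balanced}, $\PR(\sigma_0\in\mathcal M)=o(1)$. The posterior is invariant under a global flip, so $\mathcal M$ has at least two elements. Its posterior mass is thus at least that of $\{\hsig,-\hsig\}$. Averaging over $G$ gives $\PR(\sigma_0\in\{\hsig,-\hsig\})\le\PR(\sigma_0\in\mathcal M)=o(1)$.
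\end{proof}

\section{Analysis of the spectral algorithm}\label{sec:spectral}

We show that the coordinates of $u_1$ are, up to scaling and signs, close to the scores. Put $\ve=1/\sqrt{\log n}$.

\begin{proposition}\label{prop:approx}
Fix $\gamma>0$. For all large $n$ and every balanced $\sigma$, with $\PR_\sigma$-probability at least $1-n^{-\gamma}$,
\[
\min_{s\in\{\pm1\}}\Big\|s\sqrt n\,u_1-\frac{B\sigma}a\Big\|_\infty=O(\ve).
\]
\end{proposition}

Section~\ref{sec:moment} proves the moment inequality. In Section~\ref{sec:approx} we deduce \eqref{eq:intro} and sum the Neumann series. Theorem~\ref{thm:main} follows in Section~\ref{sec:success}.

\subsection{Comparison with a small dense matrix.}\label{sec:moment}

Let $Y$ be a symmetric $r\times r$ matrix with zero diagonal. Its entries above the diagonal are independent, and equal $2$ with probability $1/3$ and $-1$ with probability $2/3$. These entries are centered, and their $j$-th moment $(2^j+2(-1)^j)/3$ is at least $1$ for every $j\ge2$. The net argument in Appendix~\ref{app} gives an absolute constant $C_0$ such that
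\begin{equation}\label{eq:dense}
\E\|Y\|_2^{j}\le(C_0\sqrt r)^{j}\qquad\text{for }1\le j\le2r.
\end{equation}

\begin{lemma}\label{lem:moment}
Let $W$ be a symmetric $n\times n$ matrix with zero diagonal and independent centered entries above the diagonal. Suppose that $|W_{ij}|\le1$ and $\E W_{ij}^2\le d/n$, where $0<d\le n$. Let $k,m,r$ be positive integers with $r\ge d+km$. Then, for every $i\in[n]$ and every deterministic $x\in[-1,1]^n$,
\[
\E\big[(W^kx)_i^{2m}\big]\le\E\big[(Y^k\one)_1^{2m}\big]\le r^m(C_0\sqrt r)^{2km}.
\]
\end{lemma}

\begin{proof}
The second inequality follows from $|(Y^k\one)_1|\le\sqrt r\,\|Y\|_2^k$ and \eqref{eq:dense}.

For the first, expand $(W^kx)_i^{2m}$ as a sum over $2m$-tuples of walks of length $k$ in the complete graph on $[n]$, all starting at $i$. The term of a tuple is the product of the entries of $W$ along its $2km$ steps and the entries of $x$ at its $2m$ endpoints. Call a tuple \emph{admissible} if each edge that it uses is used at least twice in total. All other terms have mean zero.

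Suppose that an admissible tuple uses $h$ distinct edges and $\nu$ distinct vertices other than $i$. These form a connected graph together with $i$, so $\nu\le h\le km$. Each entry of $W$ has all absolute moments of order at least $2$ bounded by $d/n$. The mean of the term is therefore at most $(d/n)^h\le(d/n)^\nu$.

The \emph{shape} of a tuple is obtained by reading its walks one after another and renaming the vertices $1,2,3,\dots$ in order of first appearance. Admissibility and $\nu$ depend only on the shape $\tau$, and at most $n^{\nu(\tau)}$ tuples starting at $i$ have shape $\tau$. Consequently,
\begin{equation}\label{eq:shapes}
\E\big[(W^kx)_i^{2m}\big]\le\sum_{\tau\text{ admissible}}d^{\,\nu(\tau)} .
\end{equation}

Now expand $(Y^k\one)_1^{2m}$ in the same way. Admissible terms have mean at least $1$, and the others have mean zero. The number of tuples in $[r]$ that start at $1$ and have a given admissible shape is $(r-1)(r-2)\cdots(r-\nu)$. This is at least $d^{\,\nu}$, because $r-\nu\ge r-km\ge d$. So $\E[(Y^k\one)_1^{2m}]$ is at least the right side of \eqref{eq:shapes}.
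\end{proof}

\subsection{From moments to the eigenvector.}\label{sec:approx}

Let $X=(B-\E_\sigma B)/a$ be the normalized noise matrix.

\begin{lemma}\label{lem:powers}
Fix $\gamma>0$. There is a constant $C$ such that, for all large $n$ and every $\sigma$, with $\PR_\sigma$-probability at least $1-n^{-\gamma}$,
\begin{equation}\label{eq:powers}
\|X\|_2\le C\ve\qquad\text{and}\qquad\|X^kx\|_\infty\le C^k\ve^{k-1}\quad\text{for all }k\ge1,\ x\in\{\sigma,\one\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $K=2\max\{|\log\frac pq|,|\log\frac{1-p}{1-q}|\}$. Then $W=aX/K$ satisfies the hypotheses of Lemma~\ref{lem:moment} with $d=t\log n$. Put
\[
L=\lceil\log n\rceil,\qquad r=\lceil d\rceil+2L,\qquad R=\e^{\gamma+2}C_0\sqrt r .
\]
For $1\le k\le L$, choose $m=\lceil L/k\rceil$, so that $L\le km\le2L$. By Lemma~\ref{lem:moment} and Markov's inequality, for each $i$ and each fixed $x\in[-1,1]^n$,
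\[
\PR_\sigma\big(|(W^kx)_i|>\sqrt r\,R^k\big)\le\e^{-2(\gamma+2)km}\le n^{-\gamma-4}.
\]
A union bound over at most $n^4$ triples $(i,k,x)$ shows that, with probability at least $1-n^{-\gamma}$,
\[
\|W^kx\|_\infty\le\sqrt r\,R^k\qquad\text{for all }1\le k\le L\text{ and }x\in\{\sigma,\one,\mathbf e_1,\dots,\mathbf e_n\}.
\]
On this event, every entry of $W^L$ is at most $\sqrt r R^L$ in absolute value. Hence
\[
\|W\|_2^L=\|W^L\|_2\le n\sqrt r\,R^L\le(\e^2R)^L .
\]
For $k>L$ and $x\in\{\sigma,\one\}$, this gives $\|W^kx\|_\infty\le\sqrt n\,\|W\|_2^k\le(\e^3R)^k$. Thus $\|W\|_2\le\e^2R$, and $\|W^kx\|_\infty\le\sqrt r\,(\e^3R)^k$ for all $k\ge1$. Since $KR/a=O(\ve)$ and $\sqrt r=O(1/\ve)$, we obtain \eqref{eq:powers}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
We argue deterministically from \eqref{eq:powers}. By \eqref{eq:mean},
\begin{equation}\label{eq:M}
M:=\frac Ba+\frac{1+\beta}nI=\frac1n\big(\sigma\sigma^\top+\beta\one\one^\top\big)+X .
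\end{equation}
The vector $u_1$ is an eigenvector for the largest eigenvalue $\lambda$ of $M$. Put
\[
v=s\sqrt n\,u_1,\qquad\xi=\langle\sigma,v\rangle/n,\qquad\zeta=\langle\one,v\rangle/n,\qquad\rho=\langle\sigma,\one\rangle/n,
\]
with the sign $s$ chosen so that $\xi\ge0$. Then $\xi\le1$, $|\zeta|\le1$ and $|\rho|\le n^{-1/3}\le\ve$. The eigenvector equation reads
\begin{equation}\label{eq:eig}
(\lambda I-X)v=\xi\sigma+\beta\zeta\one .
\end{equation}

We first estimate the three scalars in \eqref{eq:eig}. Testing $M$ against $\sigma$ gives $\lambda\ge\sigma^\top M\sigma/n\ge1-O(\ve)$. The inner products of \eqref{eq:eig} with $\one/n$ and with $v/n$ give
\[
(\lambda-\beta)\zeta=\xi\rho+O(\ve),\qquad\lambda=\xi^2+\beta\zeta^2+O(\ve).
\]
As $\beta<1$ is a constant, the first identity yields $\zeta=O(\ve)$. The second then yields $\xi=1+O(\ve)$ and $\lambda=1+O(\ve)$.

In particular $\|X\|_2<\lambda$, so \eqref{eq:eig} is solved by the convergent series
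\[
v=\sum_{k\ge0}\lambda^{-k-1}X^k(\xi\sigma+\beta\zeta\one).
\]
By \eqref{eq:powers} and $\lambda\ge1/2$, the terms with $k\ge2$ have total $\ell_\infty$ norm at most $\sum_{k\ge2}2^{k+2}C^k\ve^{k-1}=O(\ve)$. The vectors $\sigma,\one,X\sigma,X\one$ have entries $O(1)$, so the terms with $k=0,1$ sum to $\sigma+X\sigma$ up to $O(\ve)$ in each coordinate. Therefore $\|v-\sigma-X\sigma\|_\infty=O(\ve)$. Finally, \eqref{eq:M} gives
\[
\frac{B\sigma}a=\sigma+X\sigma+\beta\rho\one-\frac{1+\beta}n\sigma ,
\]
and the last two terms have entries $O(\ve)$.
\end{proof}

\subsection{Exact recovery above the threshold.}\label{sec:success}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:balanced}, we may condition on a balanced $\sigma$. Fix $\eta'$ with $\eta<\eta'<\frac4J(\frac1{t_c}-\frac1t)$. Lemma~\ref{lem:score}(i) and a union bound give
\[
\PR_\sigma\Big(\min_iZ_i\le\eta'a\Big)\le2n^{1+\eta'tJ/4-t/t_c}=o(1).
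\]
By Proposition~\ref{prop:approx}, with probability $1-o(1)$ there is a sign $s$ such that, for all $i$,
\[
s\sqrt n\,\sigma_i(u_1)_i\ge Z_i/a-O(\ve)\ge\eta'-O(\ve)\ge\eta .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:eta}
The margin must vanish as $t\downarrow t_c$. Let $t'<t_c<t$, and generate $G$ by sampling the model with parameter $t'$ and then revealing further pairs independently. By Section~\ref{sec:impossible}, with high probability some vertex has a negative score after the first stage. With high probability, the first such vertex gains at most $2(t-t')\log n$ revealed pairs in the second stage, so its final score is at most $K(t-t')\log n$. Proposition~\ref{prop:approx} then bounds the margin by $2K(t-t')/(tJ)+o(1)$.
\end{remark}

\section{Asymptotic error of the spectral and genie estimators}\label{sec:error}

Both estimators follow the sign of the score unless the score is $O(\sqrt{\log n})$, so one argument covers both.

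\begin{proof}[Proof of Theorem~\ref{thm:error}]
By \eqref{eq:balanced}, it suffices to prove the estimate conditionally on each balanced $\sigma$, uniformly. The genie is right at $i$ if $Z_i>0$ and wrong if $Z_i<0$. Apply Proposition~\ref{prop:approx} with $\gamma=t/t_c+1$. It gives a constant $c$ for which the following holds with $z=c\sqrt{\log n}$, outside an event of probability $n^{-\gamma}$. After a suitable global flip, $\spec$ is right at every $i$ with $Z_i>z$ and wrong at every $i$ with $Z_i<-z$.

For either estimator, let $f$ be the fraction of wrong labels, after this flip in the case of $\spec$. The conditional error is $\E_\sigma\min\{f,1-f\}$, which lies between $\E_\sigma[f(1-f)]$ and $\E_\sigma f$. Lemma~\ref{lem:score}(i) gives the upper bound $\E_\sigma f\le2\e^{z/2}n^{-t/t_c}+n^{-\gamma}$. For the lower bound,
\[
\E_\sigma[f(1-f)]\ge\frac1{n^2}\sum_{i\ne j}\PR_\sigma(Z_i<-z,\ Z_j>z)-n^{-\gamma}.
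\]
Let $T=[n]\setminus\{i,j\}$. The event in the sum occurs if $\{i,j\}$ is censored, $Z_{j,T}>z$, and $Z_{i,T}<-z$. These three events are independent. By Lemma~\ref{lem:score}, the first two have probability $1-o(1)$, and the third has probability at least $\e^{-(c+1)\sqrt{\log n}}n^{-t/t_c}$. This gives the matching lower bound.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABBS14} E.~Abbe, A.~S. Bandeira, A.~Bracher, and A.~Singer. Decoding binary node labels from censored edge measurements: Phase transition and efficient recovery. \emph{IEEE Trans. Netw. Sci. Eng.}, 1(1):10--22, 2014.

\bibitem{ABH16} E.~Abbe, A.~S. Bandeira, and G.~Hall. Exact recovery in the stochastic block model. \emph{IEEE Trans. Inform. Theory}, 62(1):471--487, 2016.

\bibitem{AFWZ20} E.~Abbe, J.~Fan, K.~Wang, and Y.~Zhong. Entrywise eigenvector analysis of random matrices with low expected rank. \emph{Ann. Statist.}, 48(3):1452--1474, 2020.

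\bibitem{BvH16} A.~S. Bandeira and R.~van Handel. Sharp nonasymptotic bounds on the norm of random matrices with independent entries. \emph{Ann. Probab.}, 44(4):2479--2506, 2016.

\bibitem{CTP19} J.~Cape, M.~Tang, and C.~E. Priebe. Signal-plus-noise matrix models: eigenvector deviations and fluctuations. \emph{Biometrika}, 106(1):243--250, 2019.

\bibitem{DGMS22} S.~Dhara, J.~Gaudio, E.~Mossel, and C.~Sandon. Spectral recovery of binary censored block models. In \emph{Proc. ACM-SIAM Symposium on Discrete Algorithms (SODA)}, pages 3389--3416, 2022. arXiv:2107.06338.

\bibitem{DGMS23} S.~Dhara, J.~Gaudio, E.~Mossel, and C.~Sandon. The power of two matrices in spectral algorithms for community recovery. arXiv:2210.05893, 2022.

\bibitem{EBW18} J.~Eldridge, M.~Belkin, and Y.~Wang. Unperturbed: spectral analysis beyond Davis--Kahan. In \emph{Algorithmic Learning Theory}, PMLR 83, 2018. arXiv:1706.06516.

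\bibitem{EKYY13} L.~Erd\H{o}s, A.~Knowles, H.-T. Yau, and J.~Yin. Spectral statistics of Erd\H{o}s--R\'enyi graphs I: Local semicircle law. \emph{Ann. Probab.}, 41(3B):2279--2375, 2013.

\bibitem{GL24} J.~Gaudio and H.~Liu. Spectral recovery in the labeled SBM. arXiv:2408.13075, 2024.

\bibitem{HWX16} B.~Hajek, Y.~Wu, and J.~Xu. Achieving exact cluster recovery threshold via semidefinite programming: Extensions. \emph{IEEE Trans. Inform. Theory}, 62(10):5918--5937, 2016.

\bibitem{LvHY18} R.~Lata{\l}a, R.~van Handel, and P.~Youssef. The dimension-free structure of nonhomogeneous random matrices. \emph{Invent. Math.}, 214:1031--1080, 2018.

\bibitem{Lei19} L.~Lei. Unified $\ell_{2\to\infty}$ eigenspace perturbation theory for symmetric random matrices. arXiv:1909.04798, 2019.

\bibitem{LWW26} F.~Liu, K.~Wang, and W.~Wang. Geometric bias in eigenspace perturbation under random heterogeneous noise. arXiv:2606.11263, 2026.

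\bibitem{MNS16} E.~Mossel, J.~Neeman, and A.~Sly. Consistency thresholds for the planted bisection model. \emph{Electron. J. Probab.}, 21, 2016.

\bibitem{Ver18} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\end{thebibliography}

\appendix

\section{Proof of the dense norm bound}\label{app}

We prove \eqref{eq:dense} with $C_0=2\e^6$, by the standard argument of \cite[Section 4.4]{Ver18}. Let $\mathcal N$ be a maximal subset of the unit sphere in $\mathbb R^r$ with pairwise distances exceeding $1/4$. Comparing volumes gives $|\mathcal N|\le9^r$. Every unit vector $w$ is within $1/4$ of some $z\in\mathcal N$, and then $|w^\top Yw-z^\top Yz|\le\|Y\|_2/2$. Hence $\|Y\|_2\le2\max_{z\in\mathcal N}|z^\top Yz|$.

Hoeffding's lemma states that $\E\e^{\theta U}\le\e^{\theta^2\ell^2/8}$ for a centered variable $U$ with values in an interval of length $\ell$. The terms of $z^\top Yz=\sum_{i<j}2z_iz_jY_{ij}$ are independent and centered, and lie in intervals of lengths $6|z_iz_j|$. The squares of these lengths sum to at most $18$, so $\E\e^{\theta z^\top Yz}\le\e^{9\theta^2/4}$. Taking $\theta=\pm2\sqrt r$ and using $b\le\e^b$ for $b\ge0$, we get
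\[
\E\Big(\frac{\|Y\|_2}{2\sqrt r}\Big)^{2r}\le\E\e^{\sqrt r\,\|Y\|_2}\le2\cdot9^r\e^{9r}\le\e^{12r}.
\]
This is \eqref{eq:dense} for $j=2r$, and Jensen's inequality gives it for smaller $j$. \qed

\end{document}
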